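# The complex-valued mKdV equation in Fourier amalgam spaces: analytic well-posedness or norm inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all triples $(s,r,q)\in\mathbb R\times[1,\infty]^2$, endpoints included, for which the complex-valued mKdV equation on the line is locally well-posed in the generalized Fourier–Lebesgue space $\widehat M^s_{r,q}$. For these triples the solution map is analytic. For every other triple there is norm inflation at the origin.

## 1. Introduction

We study
$$
u_t+u_{xxx}=2\partial_x(u^3),\qquad u(0)=u_0,\qquad u:\mathbb R\times\mathbb R\to\mathbb C. \tag{1.1}
$$
The substitution $u\mapsto cu$, $c\in\mathbb C$, makes (1.1) equivalent to $u_t+u_{xxx}=\pm u^2u_x$. Throughout, $p=r'$ is the exponent conjugate to $r$, $I_k=[k-\frac12,k+\frac12)$, $W(t)=e^{-t\partial_x^3}$, and
$$
\|f\|_{\widehat M^s_{r,q}}=\big\|\langle k\rangle^s\|\hat f\|_{L^p(I_k)}\big\|_{\ell^q_k(\mathbb Z)},\qquad s(r)=\frac12-\frac1{2r}.
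$$
This scale contains the Fourier–Lebesgue spaces $\widehat H^s_r$ ($q=p$), the modulation spaces $M^s_{2,q}$ ($r=2$), and $H^s$.

### Previous results

Local well-posedness is known in the following spaces.

* $H^s$ for $s\ge\frac14$ (Kenig–Ponce–Vega [KPV]).
* $\widehat H^s_r$ for $1<r\le2$, $s\ge s(r)$ (Grünrock [G], Grünrock–Vega [GV]).
* $M^s_{2,q}$ for $s\ge\frac14$ (M. Chen–B. Guo [CG], Oh–Wang [OW]).
* $\widehat M^s_{r,q}$ for $1<r\le2$, $r'\le q\le\infty$, $s\ge s(r)$ (Z. Chen–Z. Guo–Huang [CGH]).
* $\widehat H^s_1=\widehat M^s_{1,\infty}$ for $s>0$ (Correia–Côte [CC], stated for real data).

It is also shown in [CGH] that the solution map is not $C^3$ for $s<s(r)$. The scaling-critical space $\widehat M^0_{1,\infty}=\mathcal FL^\infty$ is left open in [CGH] and [CC].

Failure of $C^3$ regularity does not exclude well-posedness. For real data, and for the nonlinearity $|u|^2u_x$, the flow is globally well-posed in $H^s$ for all $s>-\frac12$ (Harrop-Griffiths–Killip–Vişan [HKV]). It is also globally well-posed in $M^s_{2,q}$ for $q<\infty$ and $0\le s<\frac32-\frac1q$ (Haque–Killip–Vişan–Zhang [HKVZ]). These results do not apply to complex solutions of (1.1), which can blow up [BVW].

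### The result

Call $(s,r,q)$ **admissible** if
$$
1\le r\le4,\qquad s\ge\frac12-\frac1{2r},\qquad s\ge1-\frac2r-\frac1q,
$$
where the first lower bound on $s$ is strict when $r=1$, and the second is strict when $r=4$.

**Theorem.** Let $s\in\mathbb R$, $1\le r,q\le\infty$, and $X=\widehat M^s_{r,q}$.

**(A)** Suppose $(s,r,q)$ is admissible. For every $R>0$ there is $T>0$ such that each $u_0$ with $\|u_0\|_X<R$ generates a solution of (1.1) on $[-T,T]$. It is unique among restrictions of elements of the space $X^b$ defined in §2. The map $u_0\mapsto W(-t)u(t)$ is analytic into $C([-T,T];X)$. If $q<\infty$, so is $u_0\mapsto u$.

**(B)** Suppose $(s,r,q)$ is not admissible. For all $T,\varepsilon\in(0,1]$ there is a Schwartz solution of (1.1) on $[0,T]$ with
$$
\|u(0)\|_X<\varepsilon,\qquad \|u(T)\|_X>\varepsilon^{-1}.
$$

The factor $W(-t)$ is needed for $q=\infty$ because $W$ is then not strongly continuous. To my knowledge, the following parts are new.

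1. Well-posedness for $2<r\le4$, with its sharp thresholds. The second threshold $1-\frac2r-\frac1q$ becomes active only for $r>3$. For $r\le2$, all restrictions on $q$ are removed.
2. Norm inflation for every $s<s(r)$, in place of failure of $C^3$ regularity. In particular, (1.1) is well-posed in $H^s$ if and only if $s\ge\frac14$, even if only continuous dependence is required.
3. Ill-posedness in the critical space $\mathcal FL^\infty$, which settles the case left open in [CGH, Remark 1].
4. Ill-posedness at every regularity when $r>4$.

Part (A) applies in particular to real solutions, for either sign of the nonlinearity. Part (B) uses complex data in an essential way.

Apart from textbook analysis, the only external input is the classical inverse scattering theory recalled in Lemma 7. Sections 2–5 prove (A), and §6 proves (B).

## 2. Spaces and elementary bounds

Put $\tilde u(\xi,\sigma)=\mathcal F_{x,t}u(\xi,\sigma+\xi^3)$ and $\|F\|_{p,q}=\big\|\|F\|_{L^p(I_k\times\mathbb R)}\big\|_{\ell^q_k}$. For $E=\widehat M^s_{r,q}$ define, as in [CGH],
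$$
\|u\|_{E^b}=\|\langle\xi\rangle^s\langle\sigma\rangle^b\tilde u\|_{p,q}.
$$
For part (B) we also need the borderline space
$$
Y=\widehat M^{3/8}_{4,8}\cap\widehat M^0_{4,2},
$$
with $Y^b$ the corresponding intersection. Call $E$ **good** if it is an admissible $\widehat M^s_{r,q}$ or if $E=Y$. In the latter case $(s,r,q)$ means $(\frac38,4,8)$. Set
$$
\beta=\max(\tfrac1r,\tfrac12),\qquad b=\beta+\epsilon_0,\qquad b'=\beta-1+2\epsilon_0,\qquad \mathcal N(u_1,u_2,u_3)=2\partial_x(u_1u_2u_3).
$$

**Proposition 1.** If $E$ is good and $\epsilon_0>0$ is small, then
$$
\|\mathcal N(u_1,u_2,u_3)\|_{E^{b'}}\lesssim\|u_1\|_{E^b}\|u_2\|_{E^b}\|u_3\|_{E^b}.
$$

The proof also shows that the convolution defining $\mathcal N$ converges absolutely almost everywhere.

On the hyperplane $\xi_1+\dots+\xi_4=0$, put $d_j=\xi_j+\xi_4$ for $j=1,2,3$. Then $d_3=-(\xi_1+\xi_2)$, and
$$
\Phi:=\sum_{j=1}^4\xi_j^3=3d_1d_2d_3,\qquad 2\xi_4=d_1+d_2+d_3,\qquad 2\xi_1=d_1-d_2-d_3. \tag{2.1}
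$$
The same identities hold after permuting $1,2,3$. For a subset $\Omega$ of the hyperplane and $F_j\ge0$, let
$$
\Lambda_\Omega=\int 1_\Omega\prod_{j=1}^4F_j(\xi_j,\sigma_j)\prod_{j=1}^3d\xi_j\,d\sigma_j,\qquad \sigma_1+\dots+\sigma_4=-\Phi .
$$
We always assume that $F_j$ is supported in $S_j\le\langle\sigma\rangle<2S_j$, with $S_j\geq 1$ dyadic. Write
$$
S=\max_jS_j,\qquad \Pi=(S_1S_2S_3)^\beta S_4^{1-\beta}.
$$

By duality, to estimate a part of $\mathcal N$ for $E=\widehat M^s_{r,q}$ it suffices to bound the corresponding form, with the weight
$$
\omega=|\xi_4|\langle\xi_4\rangle^s\prod_{j\le3}\langle\xi_j\rangle^{-s}
$$
inserted, by
$$
C\,S^{-\delta}\,\Pi\,\prod_{j\le3}\|F_j\|_{p,q}\,\|F_4\|_{r,q'} \tag{2.2}
$$
for some $\delta>0$. Indeed, the sums over the $S_j$ then converge when $2\epsilon_0<\delta$.

We will interpolate bounds for these positive forms. This only requires factoring $F_j=F_{j,0}^{1-\theta}F_{j,1}^\theta$ and applying Hölder's inequality, so infinite exponents are allowed. Note that $\log\Pi$ is affine in $1/p$ on each of $[0,\frac12]$ and $[\frac12,1]$.

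We also use the standard Cauchy–Schwarz bound for bilinear convolutions (cf. [T]). For $G\subset\mathbb R^2$ let
$$
(F_i*_GF_j)(\xi,\tau)=\iint1_G(\eta,\xi-\eta)F_i(\eta,\sigma)F_j\big(\xi-\eta,\tau-\sigma-\eta^3-(\xi-\eta)^3\big)\,d\eta\,d\sigma .
$$
Since $\eta^3+(\xi-\eta)^3=\frac14\xi^3+\frac34\xi(2\eta-\xi)^2$, estimating the measure of the support of the integrand gives
$$
\|F_i*_GF_j\|_2^2\lesssim m\int 1_G\,F_i^2F_j^2,\qquad
m=\begin{cases}S_iS_jJ^{-1}&\text{if }|\xi_i^2-\xi_j^2|\ge J\text{ on }G,\\ S_iS_jD^{-1/2}&\text{if }|\xi_i+\xi_j|\ge D\text{ on }G,\\ \min(S_i,S_j)&\text{if }\xi_j\text{ lies in a unit interval.}\end{cases} \tag{2.3}
$$
For any pairing of the four indices, $\Lambda_\Omega\le\|F_i*_GF_j\|_2\|F_k*_{G'}F_l\|_2$ whenever $G,G'$ contain the corresponding projections of $\Omega$.

Let $\|\Lambda_\Omega\|_p$ denote the norm of the form on $L^p\times L^p\times L^p\times L^r$. A *slice* of $\Omega$ is obtained by fixing $\xi_4$. Put
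$$
\mu(\Omega)=\sup_{\xi_4,\lambda}\big|\{(\xi_1,\xi_2):\ (\xi_1,\dots,\xi_4)\in\Omega,\ |\Phi-\lambda|\le1\}\big|.
$$
Areas of subsets of a slice are unchanged by permuting $\xi_1,\xi_2,\xi_3$.

**Lemma 2.**

(a) $\|\Lambda_\Omega\|_1\le1$ and $\|\Lambda_\Omega\|_\infty\lesssim\mu(\Omega)S_1S_2S_3$.

(b) If $|\xi_1^2-\xi_3^2|,\ |\xi_2^2-\xi_4^2|\gtrsim J$ on $\Omega$, then $\|\Lambda_\Omega\|_2\lesssim J^{-1}(S_1S_2S_3S_4)^{1/2}$.

(c) If all slices have area at most $\alpha$, and $|\Phi|\lesssim H$ on $\Omega$ with $H\ge1$, then $\|\Lambda_\Omega\|_p\lesssim\alpha^{1/r}(H/S)^{1/2}\Pi$.

*Proof.* The first bound in (a) is trivial. For the second, fix $\xi_4,\sigma_4,\sigma_1,\sigma_2$. Then $\Phi$ lies in an interval of length $O(S_3)$. Part (b) follows from (2.3).

For (c), suppose $S_3\ge S_1,S_2$. The bound $\|\Lambda_\Omega\|_p\lesssim(\alpha S_1S_2)^{1/r}$ is clear for $p=1,\infty$, and hence holds for all $p$. Also $\Pi\ge(S_1S_2)^{1/r}S_3^{1/2}$. Finally, the form vanishes unless $S\lesssim H+S_3\lesssim HS_3$. ∎

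Split $\mathcal N=\mathcal N_0+\mathcal R_1+\mathcal R_2+\mathcal R_3$. Here $\mathcal N_0$ corresponds to $\min_j|d_j|\ge1$, and $\mathcal R_i$ to $|d_i|=\min_j|d_j|<1$.

## 3. The resonant part

**Proposition 3.** Let $E$ be good, and let $E_1=\widehat M^{s_1}_{r,q_1}$ with arbitrary $s_1,q_1$. Then
$$
\|\mathcal R_1(u_1,u_2,u_3)\|_{E_1^{b'}}\lesssim\|u_1\|_{E_1^b}\|u_2\|_{E^b}\|u_3\|_{E^b}.
$$

*Proof.* Let $\delta>0$ be small, and put $\kappa=(1-\frac2q)_+$. Set $\gamma=\frac2r$ if $r>2$, and $\gamma=1-3\delta$ if $r\le2$. Admissibility gives
$$
\gamma\ge\tfrac12,\qquad 2s+\min(\gamma,\tfrac1r)\ge1,\qquad 2s+\gamma>1,\qquad 2s+2\gamma\ge1+\kappa, \tag{3.1}
$$
and also $2s>\kappa$ when $\gamma=\frac12$. For $E=Y$, (3.1) still holds.

By symmetry assume $|d_1|\le|d_2|\le|d_3|$, with $|d_1|<1$. Let $\Omega_{kl}$ be the part of this region where $\xi_1\in I_k$ and $\xi_2\in I_l$. There $\xi_4=-k+O(1)$ and $\xi_3=-l+O(1)$. With $N=\langle k\rangle+\langle l\rangle$, we claim
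$$
\|\Lambda_{\Omega_{kl}}\|_p\lesssim C_{kl}\,S^{-\delta}\Pi,\qquad C_{kl}=(N\langle k-l\rangle)^{-\gamma}+1_{|k-l|\le4}\,N^{-\min(\gamma,1/r)}. \tag{3.2}
$$

For bounded $N$ this is Lemma 2(c). For large $N$ we have $|d_3|\sim N$. Let $A=2^jN^{-1/2}$, $j\geq 0$. Define $\Omega_A\subset\Omega_{kl}$ by $|d_2|\le A$ if $j=0$, and by $A/2<|d_2|\le A$ if $j\ge1$. Put $A_*=\min(A,1)$ and $H=NAA_*\ge1$. The slices of $\Omega_A$ have area $O(A_*^2)$, and $|\Phi|\lesssim H$. Moreover,
$$
\|\Lambda_{\Omega_A}\|_2\lesssim A_*H^{-1}(S_1S_2S_3S_4)^{1/2},\qquad \mu(\Omega_A)\lesssim A_*^2H^{-1}. \tag{3.3}
$$
For $j=0$ we have $H=1$, and (3.3) follows from the area bound and Lemma 2(c). For $j\ge1$,
$$
|\xi_1^2-\xi_3^2|=|d_2||d_1-d_3|\sim NA,\qquad |\xi_2^2-\xi_4^2|=|d_2||d_1+d_3|\sim NA .
$$
The first bound in (3.3) is then Lemma 2(b). For the second, fix $\xi_4$ and then $\xi_2$, which ranges over a set of length $O(A_*)$. As a function of $\xi_1$, $\Phi$ is quadratic with derivative of size $NA$.

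If $r>2$, interpolation with $p=1$ gives
$$
\|\Lambda_{\Omega_A}\|_p\lesssim A_*^{2/r}H^{-2/r}(S_1S_2S_3S_4)^{1/r}.
$$
If $r\le2$, interpolation with $p=\infty$, together with Lemma 2(c), gives
$$
\|\Lambda_{\Omega_A}\|_p\lesssim A_*^{2/r}\,\Pi\,\min\big(H^{-1},(H/S)^{1/2}\big).
$$
In both cases $\|\Lambda_{\Omega_A}\|_p\lesssim A_*^{2/r}H^{-\gamma}S^{-\delta}\Pi$. If $|k-l|>4$, only $A\sim|k-l|$ occurs. Otherwise $A\lesssim1$, and since $\gamma\ne\frac1r$,
$$
\sum_AA^{2/r}(NA^2)^{-\gamma}\lesssim N^{-\min(\gamma,1/r)}.
$$
This proves (3.2).

The weight on $\Omega_{kl}$ is $O(\langle k\rangle\langle l\rangle^{-2s})$, independently of $s_1$. We sum the factors $F_1,F_4$ in $k$ by Hölder's inequality. It remains to show that, for nonnegative sequences,
$$
\sup_k\ \langle k\rangle\sum_l\langle l\rangle^{-2s}C_{kl}\,a_la'_l\lesssim\|a\|_{\ell^q}\|a'\|_{\ell^q}. \tag{3.4}
$$
The second term of $C_{kl}$ is acceptable by (3.1). For the first, write $K=\langle k\rangle$. By Hölder's inequality we must bound the $\ell^{1/\kappa}_l$ norm of $K\langle l\rangle^{-2s}(N\langle k-l\rangle)^{-\gamma}$.

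* On $|l|\ge2|k|$ this norm is $O(K^{1+\kappa-2s-2\gamma})$.
* On $|k|/2<|l|<2|k|$ it is $O\big(K^{1-2s-\gamma}(K^{\kappa-\gamma}+\log2K)\big)$.
* On $|l|\le|k|/2$ it is $O\big(K^{1-2\gamma}(1+K^{\kappa-2s})\big)$. There is an extra factor $\log 2K$ if $2s=\kappa$, but then $\gamma>\frac12$.

All three quantities are bounded, by (3.1).

For $E=Y$, only the last region needs a change. There $K(N\langle k-l\rangle)^{-1/2}\lesssim1$, so its contribution is at most $C\|\langle l\rangle^{-s}a\|_{\ell^2}\|\langle l\rangle^{-s}a'\|_{\ell^2}$. This is controlled by the $\widehat M^0_{4,2}$ component of the norm. ∎

## 4. The nonresonant part

Let $\mathcal N_{0,N}$ be the part of $\mathcal N_0$ where $N\le\max_{j\le3}\langle\xi_j\rangle<2N$, with $N$ dyadic.

**Proposition 4.** Let $E=\widehat M^s_{r,q}$, where $(s,r,q)$ is admissible or equals $(\frac38,4,8)$. For some $\delta>0$,
$$
\|\mathcal N_{0,N}(u_1,u_2,u_3)\|_{E^{b'}}\lesssim N^{-\delta}\prod_{j\le3}\|u_j\|_{E^b}.
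$$

*Proof.* Fix the $S_j$, and relabel the inputs so that $S=\max(S_3,S_4)$. Decompose dyadically according to $\langle\xi_j\rangle\sim N_j$ and $|d_j|\sim D_j\ge1$. Decompose further into a *diagonal* piece $|\xi_1-\xi_2|<1$ and *off-diagonal* pieces $|\xi_1-\xi_2|\sim Q\ge1$. There are $O((\log2N)^C)$ pieces. Fix one and call it $\Omega$.

Let $N\ge L\ge M$ be $N_1,N_2,N_3$ in decreasing order. The largest $D_j$ is comparable to $N$; call the other two $A\ge B$. Put $H=D_1D_2D_3\sim NAB$. From (2.1),
$$
\omega\lesssim N_4(LM)^{-s},\qquad B\lesssim L,\qquad\text{and either } A\sim N\text{ or }M\sim N. \tag{4.1}
$$
The form vanishes unless $S\gtrsim H$, so we assume this. Let $K(p,q)$ be the best constant in
$$
N_4\Lambda_\Omega\le K(p,q)\,\Pi\,\prod_{j\le3}\|F_j\|_{p,q}\|F_4\|_{r,q'} .
$$

Decomposing $F_1,F_2,F_3$ into unit frequency intervals shows that $K(p,1)\lesssim K(p,\infty)$, because each triple of intervals interacts with $O(1)$ intervals for $\xi_4$. By interpolation,
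$$
K(p,q)\lesssim K(p,\infty). \tag{4.2}
$$
When $q=\infty$, we may assume that $F_4$ is supported in one interval $I_{k_4}$. Let $n$ be the number of triples $(k_1,k_2,k_3)$ such that $\Omega$ meets $\prod_jI_{k_j}$. Let $n_3$ be the number of values of $k_3$ that occur. All bounds below are uniform in $k_4$.

**Step 1: $p=\infty$.** We show that $\mu(\Omega)\lesssim N^{-1}\log2N$. This is a frequency-restricted estimate of the kind used in [CC].

In this step only, label the indices so that $c=d_3$ has size $N$. With $\eta=d_1-d_2$,
$$
\Phi-\lambda=\tfrac34c\big(P(c)/c-\eta^2\big),\qquad P(c)=c(c-2\xi_4)^2-\tfrac43\lambda .
$$
The critical points of $P$ are $2\xi_4$ and $\frac23\xi_4$. They cannot both lie within $|c|/4$ of $c$. By the Gauss–Lucas theorem, some complex root of $P$ is at distance at least $|c|/4$ from $c$. Hence $|P(c)/c|\ge\frac14\varrho(c)^2$, where $\varrho(c)$ is the distance from $c$ to the nearest root. Since $|\{\eta:|\eta^2-y|\le\epsilon\}|\lesssim\epsilon(|y|+\epsilon)^{-1/2}$,
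$$
\mu(\Omega)\lesssim \sup_{\xi_4,\lambda}\frac1N\int_{|c|\sim N}\frac{dc}{\varrho(c)+N^{-1/2}}\lesssim\frac{\log2N}N .
$$
Lemma 2(a) now gives
$$
K(\infty,\infty)\lesssim\log2N. \tag{4.3}
$$

**Step 2: $p=1$.** Here $\Pi\gtrsim H^{1/2}$, so
$$
K(1,1)\lesssim N_4H^{-1/2},\qquad K(1,\infty)\lesssim N_4\,n\,H^{-1/2}. \tag{4.4}
$$
We claim that $N_4n\lesssim M(NA)^{1/2}B$. If $M\sim N$, this follows from $n\lesssim AB$. Otherwise $A\sim N$, and we choose $i,j\le3$ with $N_i=M$ and $D_j=B$. If $i\ne j$, then $n\lesssim MB$. If $i=j$, then $n\lesssim N\min(M,B)$ and $N_4\lesssim\max(M,B)$. The claim follows in each case. Using (4.1), we obtain
$$
K(1,\infty)\lesssim MB^{1/2}\lesssim(LM)^{3/4},\qquad K(1,1)\lesssim(N/A)^{1/2}\lesssim(LM)^{1/4}. \tag{4.5}
$$

**Step 3: $p=2$.** Pair $F_1$ with $F_2$, and $F_3$ with $F_4$. We have $\min(S_3,S_4)\lesssim S_3S_4/H$. So (2.3) gives
$$
K(2,\infty)^2\lesssim N^2H^{-1}n_3\,n\,\nu, \tag{4.6}
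$$
with $\nu=(D_3Q)^{-1}$ off the diagonal and $\nu=D_3^{-1/2}$ on it. The use of the count $n$ here plays the role of the improved bilinear estimate of [CGH].

Let $D_+=\max(D_1,D_2)$, $D_-=\min(D_1,D_2)$ and $D=\min(D_3,D_+)$. Then $D_3D_+\sim ND$. Also $n_3\lesssim D$, because $|d_3|\sim D_3$ and $d_3=2\xi_4-d_1-d_2$.

Off the diagonal, $Q\sim|d_1-d_2|$, so either $Q\sim D_+$ or $D_-\sim D_+$. Hence
$$
n\lesssim n_3\min(Q,D_-)\lesssim n_3QD_-/D_+,
$$
and (4.6) gives
$$
K(2,\infty)\lesssim n_3/D\lesssim1. \tag{4.7}
$$

On the diagonal, $D_-\sim D_+$. Each of $k_1,k_2,k_3$ determines the other two up to $O(1)$, so $n\lesssim n_3\lesssim M$. For $0\le\theta\le1$ we have $D_3^\theta n_3/D\lesssim M^\theta$. This is clear if $M\sim N$. Otherwise $A\sim N$, so $D\sim D_3$ and the left side is $O(n_3^\theta)$. Thus (4.6) and (4.4) give
$$
K(2,\infty)\lesssim D_3^{1/4}\frac{n_3}D\lesssim(LM)^{1/8},\qquad K(1,\infty)\lesssim D_3^{1/2}\frac{n_3}D\lesssim(LM)^{1/4}. \tag{4.8}
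$$

**Step 4: conclusion.** Interpolating (4.3), (4.5), (4.7) and (4.8), and using (4.2), we get
$$
K(p,q)\lesssim(LM)^{e}\log2N,\qquad e=\max\Big\{\frac1{4p},\ \Big(1-\frac2r\Big)_+\Big(\frac34-\frac1{2q}\Big)\Big\}.
$$
We check that $e<s$. First, $\frac1{4p}<s$, since $s\ge\frac1{2p}$ and $s>0$. Next, $\frac34(1-\frac2r)<s(r)$ when $r<4$. When $r=4$, the second entry is less than $\frac38$ if $q<\infty$, while $s>\frac12$ if $q=\infty$. Therefore, if $L\ge N^{1/8}$ or $N$ is bounded, there is $\delta_1\in(0,\frac14]$ with
$$
(LM)^{-s}K(p,q)\lesssim N^{-\delta_1}. \tag{4.9}
$$

Suppose instead that $L<N^{1/8}$ and $N$ is large. Exactly one input frequency has size $N$, and $|\xi_4|\sim N$. So $H\gtrsim N^2$, $n\lesssim L^2$ and $\mu(\Omega)\lesssim LN^{-2}$. After relabelling, Lemma 2(b) applies with $J=N^2$. Consequently
$$
K(1,\infty)\lesssim L^2,\qquad K(2,\infty)+K(\infty,\infty)\lesssim L^2/N.
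$$
Since $r\le4$, interpolation gives $K(p,q)\lesssim L^2N^{-1/2}\le N^{-1/4}$. So (4.9) holds in all cases.

Finally, Lemma 2(c) applied on unit boxes gives $K(p,q)\lesssim N^5S^{-1/2}$. A geometric mean with (4.9) gives $(LM)^{-s}K(p,q)\lesssim N^{-2\delta}S^{-\delta}$ for some $\delta>0$. Summing over the pieces proves (2.2) with the extra factor $N^{-\delta}$. ∎

*Proof of Proposition 1.* Combine Proposition 3, its analogues for $\mathcal R_2$ and $\mathcal R_3$, and Proposition 4 summed over $N$. For $E=Y$, take $E_1$ to be each of the two components of $Y$. Also use that, on frequencies $O(N)$, Hölder's inequality bounds the $(\widehat M^0_{4,2})^{b'}$ norm by $C(\log2N)^{3/8}$ times the $(\widehat M^{3/8}_{4,8})^{b'}$ norm. ∎

## 5. The local theory

Let $E$ be good, and fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi=1$ on $[-1,1]$. Clearly $\|\psi(t)W(t)f\|_{E^b}\lesssim\|f\|_E$. Since $b>\frac1r$, the map $u\mapsto W(-t)u(t)$ sends $E^b$ boundedly into the bounded Hölder continuous $E$-valued functions. For $0<T\le1$ we also have
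$$
\Big\|\psi(t/T)\int_0^tW(t-t')F(t')\,dt'\Big\|_{E^b}\lesssim T^{\epsilon_0}\|F\|_{E^{b'}}. \tag{5.1}
$$

We recall the usual proof of (5.1) (cf. [G]), because $b'>0$ when $r=1$. It suffices to treat scalar functions $f(t)$, with the norms $\|f\|_{(b)}=\|\langle\sigma\rangle^b\hat f\|_p$. We use only that $-\frac1p<b'<\frac1r$ and $0\le b\le1+b'$. Normalize $\|f\|_{(b')}=1$. Note that $\|\chi(\cdot/T)\|_{(b)}\lesssim T^{1/r-b}$ for $\chi$ in a bounded subset of the Schwartz class $\mathcal S$.

For $|\sigma|\le1/T$, the function $\psi(t/T)(e^{it\sigma}-1)/(i\sigma)$ therefore has norm $O(T^{1+1/r-b})$. Also $\int_{|\sigma|\le1/T}|\hat f|\lesssim T^{b'-1/r}$. So these frequencies contribute $O(T^{1+b'-b})$.

The remaining frequencies contribute $\psi(t/T)(g(t)-g(0))$, where $\hat g=1_{|\sigma|>1/T}\hat f/(i\sigma)$. By Young's inequality its norm is
$$
\lesssim\|g\|_{(b)}+T^{1/r-b}\|\hat g\|_1\lesssim T^{1+b'-b}=T^{\epsilon_0}.
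$$

*Proof of Theorem (A).* Write $\mathcal N(u)=\mathcal N(u,u,u)$. This is the distributional limit of the nonlinearity evaluated at spatial frequency truncations of $u$, so it is local in time. By Proposition 1 and (5.1), the map
$$
u\mapsto\psi(t)W(t)u_0+\psi(t/T)\int_0^tW(t-t')\mathcal N(u)(t')\,dt'
$$
is a contraction on a ball of radius $CR$ in $E^b$ when $T^{\epsilon_0}R^2\ll1$. The Picard iterates are polynomials in $u_0$ and converge uniformly, so the fixed point is analytic in $u_0$. The difference estimate, applied on successive short intervals, gives uniqueness. ∎

This argument applies to every good space, including $Y$.

**Lemma 5.** Let $E$ be good.

(a) A solution in $E^b$ with Schwartz initial data is Schwartz on its whole interval of existence.

(b) Let $T\le1$, and let $U,G\in\mathcal S(\mathbb R^2)$ satisfy $U_t+U_{xxx}=\mathcal N(U)+G$ on $[0,T]$, with $\|U\|_{E^b}\le R$. Suppose $u_0\in\mathcal S$ and
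$$
\eta:=\|u_0-U(0)\|_E+\|G\|_{E^{b'}}
$$
is sufficiently small in terms of $R$. Then the Schwartz solution with data $u_0$ exists on $[0,T]$, and $\sup_{[0,T]}\|u-U\|_E\le C(R)\eta$.

*Proof.* (a) We have $\langle\xi_4\rangle^m\lesssim\sum_{j\le3}\langle\xi_j\rangle^m$. So Proposition 1 holds with $m$ extra derivatives on the left, and on one factor at a time on the right. The iteration therefore propagates $\langle\partial_x\rangle^mu\in E^b$ over time steps depending only on $m$ and $\sup_t\|u(t)\|_E$. Hence all $x$-derivatives of $u$ and of $V=6uu_x$ belong to $C_t\mathcal FL^1$.

The linear equation $v_t+v_{xxx}=Vv$ is uniquely solvable in $\mathcal FL^1$. It is also solvable in each space with norm $\sum_{i+2j\le2m}\|x^j\partial_x^iv\|_2$, because $xW(t)=W(t)(x+3t\partial_x^2)$. Since $u$ solves this equation, $u$ is Schwartz.

(b) The difference $v=u-U$ should satisfy $v_t+v_{xxx}=\mathcal N(U+v)-\mathcal N(U)-G$. For $\|v\|_{E^b}\le1$, the right side is Lipschitz from $E^b$ to $E^{b'}$ with constant $C(R+1)^2$. By (5.1), we can solve by contraction on consecutive intervals of length $T_0(R)$. At each step the bound on $v$ grows by a fixed factor. Now apply (a). ∎

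## 6. Norm inflation

Fix $X=\widehat M^s_{r,q}$ and $T,\varepsilon\in(0,1]$. For $\phi\in\mathcal S$, let $\mathcal A\phi=\int_0^TW(T-t)\mathcal N(W(t)\phi)\,dt$. With $\xi_4=-\xi$,
$$
|\widehat{\mathcal A\phi}(\xi)|=c\,|\xi|\,\Big|\int_0^T\!\!\iint_{\xi_1+\xi_2+\xi_3=\xi}e^{it\Phi}\hat\phi(\xi_1)\hat\phi(\xi_2)\hat\phi(\xi_3)\,d\xi_1d\xi_2\,dt\Big|. \tag{6.1}
$$

### 6.1 A criterion

The use of a Picard iterate to detect ill-posedness goes back to [B] and [BT]. Because (1.1) is holomorphic in $u$, Cauchy's inequality lets us avoid estimating the higher iterates.

**Proposition 6.** Suppose $0\ne\phi\in\mathcal S$ and $R>0$ satisfy:

1. for all complex $|z|\le R$, the Schwartz solution with data $z\phi$ exists on $[0,T]$;
2. $R\|\phi\|_X\le\varepsilon/2$;
3. $R^2\|\mathcal A\phi\|_X\ge8\varepsilon^{-2}\|\phi\|_X$.

Then the conclusion of Theorem (B) holds.

*Proof.* The space $Z=\widehat M^{\max(s,1)}_{1,1}$ is good and embeds in $X$. Composing finitely many local solution maps shows that $z\mapsto u(T;z\phi)\in Z$ is holomorphic near the disc $|z|\le R$. The coefficient of $z^3$ is $\mathcal A\phi$. By Cauchy's inequality, there is $z$ with $|z|=R$ whose solution $u$ satisfies
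$$
\|u(0)\|_X\le\varepsilon/2,\qquad \|u(T)\|_X\ge R^3\|\mathcal A\phi\|_X\ge8\varepsilon^{-2}\|u(0)\|_X. \tag{6.2}
$$

We now enlarge both norms by the same factor, by superposing translates. Let $\Delta_n$ be the norm of $\sum_{j=1}^ne^{ij\theta}$ in $L^p(d\theta/2\pi)$. Then $\Delta_1=1\le\Delta_n$ and $\Delta_{n+1}\le\Delta_n+1\le2\Delta_n$. Also $\Delta_n\to\infty$, even for $p=1$. So we can fix $n$ with
$$
\varepsilon/4\le\Delta_n\|u(0)\|_X\le\varepsilon/2 .
$$
Averaging the rapidly oscillating periodic factor on each $I_k$ shows that, for $f\in\mathcal S$,
$$
\lim_{L\to\infty}\Big\|\sum_{j=1}^nf(\cdot-jL)\Big\|_X=\Delta_n\|f\|_X. \tag{6.3}
$$
For $p=\infty$ this uses the continuity of $\hat f$. Large $k$ are controlled by the decay of $\hat f$.

Extend $u$ slightly beyond $[0,T]$ and cut it off in time, so that $u\in\mathcal S(\mathbb R^2)$. Put $u_j=u(t,x-jL)$ and $U_L=\sum_{j=1}^nu_j$. Then $U_L$ is bounded in $Z^b$. The error $\sum_j\mathcal N(u_j)-\mathcal N(U_L)$ tends to zero in every $W^{m,1}(\mathbb R^2)$, hence in $Z^{b'}$.

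By Lemma 5(b), for large $L$ the solution with data $U_L(0)$ exists on $[0,T]$ and differs from $U_L$ by $o(1)$ in $X$. By (6.2) and (6.3), its initial norm tends to a limit at most $\varepsilon/2$. Its norm at time $T$ tends to a limit at least $2/\varepsilon$. ∎

From now on, fix an even function $g\in C_c^\infty(-1,1)$ with $g\ge0$ and $g(0)=1$.

### 6.2 The cases $s<s(r)$ and $(s,r)=(0,1)$

**Lemma 7.** If $u_0\in\mathcal S$ is complex-valued and $\|u_0\|_{L^1}\le\frac14$, then its Schwartz solution is global.

*Proof.* We use the following classical facts about the Zakharov–Shabat system
$$
\Psi_x=\begin{pmatrix}-ik&u\\u&ik\end{pmatrix}\Psi
$$
with a complex Schwartz potential; see [AKNS] and [APT, Ch. 2]. They require no reality condition.

* The scattering coefficient $\mathsf a(k)$ is analytic for $\operatorname{Im}k>0$, and $\mathsf b(k)$ decays rapidly on $\mathbb R$. Their Volterra series give $|\mathsf a-1|\le\cosh\|u\|_1-1$ on $\operatorname{Im}k\ge0$, and $|\mathsf b|\le\sinh\|u\|_1$.
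* Along a Schwartz solution of (1.1), $\mathsf a$ is constant and $\mathsf b(t,k)=e^{8ik^3t}\mathsf b(0,k)$.
* Suppose $\mathsf a$ has no zeros in $\operatorname{Im}k\ge0$. Put $\rho=\mathsf b/\mathsf a$, $F(y)=\frac1{2\pi}\int\rho(k) e^{iky}dk$ and $f_x=F(2x+\cdot)$. Let $\Gamma_x$ be the operator on $L^2(0,\infty)$ with kernel $F(2x+y+y')$. Then $u(x)=-2\varphi_1(0)$, where $\varphi_1,\varphi_2\in L^2(0,\infty)$ satisfy the Marchenko equations $\varphi_1+f_x+\Gamma_x\varphi_2=0$ and $\varphi_2+\Gamma_x\varphi_1=0$.

For our data, $\mathsf a$ has no zeros and $|\rho|\le\frac12$ throughout the lifespan. By Plancherel's theorem, $\|\Gamma_x\|\le\frac12$. Hence
$$
u(x)=2F(2x)+2\int_0^\infty f_x\,\Gamma_x(1-\Gamma_x^2)^{-1}f_x\,dy .
$$
The quantities $\|F^{(j)}\|_\infty$, $\|\partial_x^jf_x\|_2$ and $\|\partial_x^j\Gamma_x\|$ are controlled by the $L^1$, $L^2$ and $L^\infty$ norms of $k^j\rho$, respectively. These norms do not depend on $t$.

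So $u$, $u_x$ and $u_{xx}$ are uniformly bounded, and hence so are $V=6uu_x$ and $V_x$. The equation $u_t+u_{xxx}=Vu$ then gives $\|u(t)\|_{H^1}\le e^{C|t|}\|u_0\|_{H^1}$. Since $H^1$ is good, the solution is global by Lemma 5(a). ∎

The example uses the logarithmic long-range effect of the cubic Schrödinger interaction, as in [CCT]. Let $\tau\ge2$ and $h=(\tau/(NT))^{1/2}$, where $N$ is a large integer. Define
$$
\hat\phi(\xi)=g\Big(\frac{\xi-N}h\Big)+g\Big(\frac{\xi+N}h\Big).
$$
For $h<\frac12$ we have $\|\phi\|_{L^1}\le C$ and $\|\phi\|_X\sim N^sh^{1/p}$, with constants independent of $N$ and $\tau$.

Let $\xi=N+h\eta$ with $|\eta|\le1$. In (6.1), two frequencies must be near $N$ and one near $-N$. Up to the three symmetric choices, write $\xi_1=\xi+hy_1$ and $\xi_2=\xi+hy_2$. Then
$$
\Phi=-6Nh^2y_1y_2\,(1+O(h/N)).
$$
Rescale time by $Nh^2=\tau/T$. For fixed $\tau$ we obtain, uniformly in $|\eta|\le 1$,
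$$
\lim_{N\to\infty}|\widehat{\mathcal A\phi}(N+h\eta)|=3c\,\Big|\int_0^\tau\!\!\iint e^{-6ity_1y_2}g(\eta+y_1)g(\eta+y_2)g(\eta+y_1+y_2)\,dy_1dy_2\,dt\Big|.
$$
By stationary phase, the inner integral equals $\frac\pi{3t}g(\eta)^3+O(t^{-2})$ for $t\ge1$. So the limit is $\pi c\,g(\eta)^3\log\tau+O(1)$. Consequently, for large $\tau$ and $N\ge N_0(\tau)$,
$$
\|\mathcal A\phi\|_X\gtrsim(\log\tau)\,\|\phi\|_X .
$$

Choose $R=c_0\varepsilon$, with $c_0$ small and independent of $N$ and $\tau$. Condition 1 of Proposition 6 holds by Lemma 7. Next choose $\tau$ so large that condition 3 holds for all large $N$.

If $(s,r)=(0,1)$, then $\|\phi\|_X\sim1$, and condition 2 holds by the choice of $c_0$. If $s<s(r)$, then $\|\phi\|_X\lesssim_{\tau,T}N^{s-s(r)}\to0$, and condition 2 holds for large $N$. This proves (B) in both cases.

### 6.3 The remaining cases

We may now assume that $s\ge s(r)$ and that one of the following holds:

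* **(I)** $r>4$;
* **(II)** $r\le4$ and $s\le1-\frac2r-\frac1q$, with strict inequality if $r<4$.

We send a wave of frequency $N$ through a background of width $N^2$ and much lower frequency. The background evolves almost linearly, but has an effect of order one on the wave.

Let $N$ be a large integer, $h=1/(24N^2)$, and $\hat g_k(\xi)=h^{-3/4}g((\xi-k)/h)$. Define
$$
w=\sum_{1\le|l|\le M}a_lg_l,\qquad v=\alpha N^{-s}g_N,\qquad \alpha=\|\langle l\rangle^sa_l\|_{\ell^q},\qquad \phi=w+v .
$$
Here $a_l=a_{-l}\ge0$, $\sum a_l^2=1$, and $M=o(N)$. Then
$$
\|\phi\|_X\sim\|v\|_X\sim\alpha N^{\frac2r-\frac12},\qquad \|v\|_Y\sim\alpha N^{\frac38-s}.
$$

**Choice of coefficients.** We arrange that, as $N\to\infty$,
$$
\|\phi\|_X\to0,\qquad \|v\|_Y\to0,\qquad \|w\|_Y\lesssim1. \tag{6.4}
$$
In case (I), take $M=1$. Then (6.4) holds because $r>4$ and $s\ge s(r)>\frac38$.

In case (II), we have $q\ge8$ and $\lambda:=s+\frac1q-\frac12\le\frac12-\frac2r\le0$. By the strictness assumption for $r<4$, we can choose $\theta\in(0,\frac14)$ with $(1-2\theta)\lambda\le\frac12-\frac2r$. Take
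$$
a_l=c_N|l|^{-1/2}\quad\text{for }N^{1-2\theta}\le|l|\le M:=N^{1-\theta},
$$
and $a_l=0$ otherwise. The normalization gives $c_N\sim(\log N)^{-1/2}$. Hence $\|w\|_Y\lesssim1$ and
$$
\alpha\lesssim N^{(1-2\theta)\lambda}(\log N)^{\frac1q-\frac12},
$$
so $\|\phi\|_X\to0$. Finally, $s+\frac2r\ge\frac12+\frac3{2r}\ge\frac78$, so $\|v\|_Y\sim N^{\frac78-s-\frac2r}\|\phi\|_X\to0$.

**Existence up to time $T$.** Let $U=\psi(t)W(t)w$, which is bounded in $Y^b$. We claim that
$$
\|\mathcal N(U)\|_{Y^{b'}}\to0. \tag{6.5}
$$
For $Y$ we have $b'<0$. Also $\|\hat g_l\|_{L^1}\sim h^{1/4}$ and $\|\hat g_l\|_{L^{4/3}}\sim1$. The contribution of a triple $(l_1,l_2,l_3)$ is supported in $\xi\in I_{l_1+l_2+l_3}$. By Young's inequality, its $L^{4/3}_{\xi,\sigma}$ norm is
$$
\lesssim Mh^{1/2}a_{l_1}a_{l_2}a_{l_3}\sim (M/N)\,a_{l_1}a_{l_2}a_{l_3}.
$$
In case (I) there are only eight triples, and (6.5) follows.

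In case (II), the term $\mathcal R_1$ involves only triples with $|l_2+l_3|\le1$. Since $\sum a_l^2=1$, its $Y^{b'}$ norm is $O(\|w\|_YM/N)=o(1)$. The same holds for $\mathcal R_2$ and $\mathcal R_3$. All frequencies of $w$ are $\gtrsim N^{1/2}$. So Proposition 4, summed as in the proof of Proposition 1, gives $\|\mathcal N_0(U,U,U)\|_{Y^{b'}}\to0$. This proves (6.5).

Apply Lemma 5(b) in $Y$ to the approximate solution $zU$, using (6.4) and (6.5). For every fixed $R$, condition 1 of Proposition 6 holds once $N$ is large.

**The cubic term.** For $\xi\in I_N$ and large $N$, only the triples $(N,l,-l)$ and their permutations contribute to (6.1). On their supports,
$$
|\Phi|\le3\cdot2h\cdot(2N)^2=1,
$$
so $\operatorname{Re}e^{it\Phi}\ge\frac12$ for $0\le t\le T$. All other factors are nonnegative. Therefore
$$
|\widehat{\mathcal A\phi}(\xi)|\gtrsim T\,Nh^{1/2}\Big(\sum_la_l^2\Big)\,\alpha N^{-s}h^{-3/4}\,(g*g*g)\Big(\frac{\xi-N}h\Big).
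$$
Since $Nh^{1/2}\sim1$, we get $\|\mathcal A\phi\|_X\ge c_1T\|\phi\|_X$, with $c_1>0$ independent of $N$.

Choose $R$ with $c_1TR^2\ge8\varepsilon^{-2}$, and then take $N$ large. All three conditions of Proposition 6 hold. This completes the proof of Theorem (B). ∎
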